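\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Most Words are Geometrically Almost Uniform: a Short Proof]{A Short Proof that Most Words are Geometrically Almost Uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
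A word in $d\ge 2$ letters pushes the uniform measure on $G^d$ forward to a measure on the finite group $G$. Larsen proved that for almost all words this measure approaches uniformity as $G$ runs through the finite simple groups coming from a fixed algebraic group over a finite field. We give a short proof, based on a computation with $2\times 2$ matrices. It treats all groups of a given characteristic at once and, after one further counting lemma, all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_d$ be the free group on $x_1,\ldots,x_d$, where $d\ge 2$. Substitution in a \emph{word} $w\in F_d$ gives a map $w\colon G^d\to G$ for every group $G$. Write $U_S$ for the uniform probability measure on a finite set $S$. One calls $w$ \emph{almost uniform} for an infinite family of finite groups if the $L^1$ distance
$$\Vert w_*U_{G^d}-U_G\Vert$$
tends to $0$ as $|G|\to\infty$ in the family. If $\uG$ is a simple, simply connected algebraic group over $\F_q$, and this holds for the groups $\uG(\F_{q^j})/Z(\uG(\F_{q^j}))$, $j\ge 1$, then $w$ is \emph{geometrically almost uniform} for $\uG$.

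Almost uniformity for all finite simple groups is known for the commutator \cite{GS} and for products of two non-trivial words in disjoint variables \cite[Theorem~1]{LST}. For $\SL_2$ and $d=2$, Bandman and Kunyavski\u{\i} \cite{BK} gave a criterion in terms of the trace of $w$ and showed that it holds generically in certain classes of words. Larsen, Shalev, and Tiep \cite[Theorems~2 and~3]{LST} showed that in bounded rank the issue is the geometric irreducibility of the generic fiber of $w\colon\uG^d\to\uG$, and that more than a third of all words have this property. Larsen \cite[Theorem~1.1]{La} then proved that, for fixed $\uG$, a long random word is geometrically almost uniform with probability tending to $1$.

We reprove Larsen's theorem in the following form. Let $\sS_1,\sS_2,\ldots$ be i.i.d.\ random elements of $\{x_1^{\pm1},\ldots,x_d^{\pm1}\}$ such that
$$\beta := 2\,\Pr[\sS_1=x_1]\,\Pr[\sS_1=x_2]>0,$$
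and let $\sW_n := \sS_1\cdots\sS_n$.

\begin{thm}
\label{main}
Fix a prime $p$. With probability tending to $1$ as $n\to\infty$, the word $\sW_n$ is geometrically almost uniform for every simple, simply connected group over every finite field of characteristic $p$.
\end{thm}

This covers both the random positive words in the statement of \cite[Theorem~1.1]{La} and the symmetric walk studied in \cite[\S3]{La}. In the last section we remove the dependence on $p$, which answers \cite[Questions~5.1 and~5.2]{La}.

Larsen's proof combines the Chebotarev density theorem, an estimate for the g.c.d.\ of the exponent sums of a random word, a theorem on generating large direct powers of finite simple groups \cite{MT}, and the mixing of random walks on those powers. We need none of these. We do keep his starting point, which is that the values of $w$ on commuting elements severely restrict the finite covers through which $w$ can factor.

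Our argument runs as follows. A reducible generic fiber is detected by a function on $\uG^d$ which is algebraic over the class functions of $w$ but separates points on which they agree. Such a function is determined by its restriction to $\uT^d$, where $\uT$ is a maximal torus. As $\uG$ is simply connected, $\uT$ is the direct product of the diagonal tori of the copies of $\SL_2$ attached to the simple roots, so it is enough to understand $\SL_2$.

To see what happens there, suppose that $\tr\,w+2$ is the square of a regular function, as it is when $w$ is a square. Start from a tuple of diagonal matrices at which $w=-I$, and perturb the first matrix by off-diagonal entries $y$ and $z$. The leading term of $\tr\,w+2$ is $cyz$, where $c$ is, up to sign, a product of two values of a Fox derivative of $w$. Since $yz$ is not a square, $c=0$. Lemma~\ref{rank-one} shows that a suitable non-vanishing of $c$ excludes all covers at once. This non-vanishing is typical, because exchanging $x_1x_2$ with $x_2x_1$ inside a word changes the Fox derivative but not the exponent sums.

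The link between Fox derivatives \cite{Fox} and triangular representations goes back to Burde \cite{Burde} and de Rham \cite{dR}. It has been used to study the images of word maps by Bandman and Zarhin \cite{BZ} and by Schneider and Thom \cite{ST}. Restriction of the trace to commuting matrices also appears in \cite[\S4]{BK}. To our knowledge, the resulting irreducibility criterion, Proposition~\ref{key}, is new.

\section{Varieties over Algebraically Closed Fields}

In this section $k$ is an algebraically closed field. Varieties are affine and irreducible, and we identify them with their sets of $k$-points. We use three standard facts about a dominant morphism $\phi\colon\uX\to\uY$.
\begin{enumerate}[(A)]
\item The generic fiber is geometrically irreducible if and only if every element of $k(\uX)$ algebraic over $k(\uY)$ is purely inseparable over $k(\uY)$ \cite[4.5.9]{EGA}. It is also equivalent that the fibers be irreducible over a dense subset of $\uY$, or over a dense open subset \cite[9.7.7]{EGA}.
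\item A regular function on $\uX$ which is constant on each fiber is purely inseparable over $k(\uY)$ \cite[AG.18.2]{Borel}.
\item A regular function on $\uX$ which is integral over $k[\uY]$ takes finitely many values on each fiber, so it is constant on each connected subset of a fiber.
\end{enumerate}

Let $\bar w=(a_1,\ldots,a_d)$ be the image of $w$ in the abelianization $\Z^d$. For $\lambda\in(k^\times)^d$ and $b\in\Z^d$, write $\lambda^b:=\prod_i\lambda_i^{b_i}$. The abelianized Fox derivative $D_w\in\Z[\lambda_1^{\pm1},\ldots,\lambda_d^{\pm1}]$ is defined by
$$D_{x_1}=1,\qquad D_{x_i}=0\quad(i>1),\qquad D_{vv'}=D_v+\lambda^{\bar v}D_{v'}.$$
Equivalently, evaluating $w$ on the affine maps $\xi\mapsto\lambda_1\xi+y$ and $\xi\mapsto\lambda_i\xi$, $i>1$, gives the map
\begin{equation}
\label{affine}
\xi\mapsto\lambda^{\bar w}\xi+yD_w(\lambda).
\end{equation}

If $\bar w\ne0$, write $\bar w=mu$ with $m\ge1$ and $u\in\Z^d$ primitive. The group
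$$K:=\{\lambda\in(k^\times)^d\mid\lambda^{\bar w}=1\}$$
is the union of the sets $C_\zeta:=\{\lambda\mid\lambda^u=\zeta\}$ with $\zeta^m=1$. Each $C_\zeta$ is a coset of a subtorus, hence irreducible. We call $w$ \emph{good over $k$} if $\bar w\ne0$ and, for some generator $\zeta$ of the cyclic group of $m$th roots of unity in $k$, the polynomial $D_w$ vanishes identically on neither $C_\zeta$ nor $C_{\zeta^{-1}}$. In that case $C_\zeta$ generates $K$, and a dense set of $\lambda\in C_\zeta$ satisfy
\begin{equation}
\label{nonzero}
D_w(\lambda)D_w(\lambda^{-1})\ne0.
\end{equation}

We set
$$h(c):=\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix},\qquad
e_+(y):=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
e_-(z):=\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
Homomorphisms such as $h$ are applied to $d$-tuples coordinatewise.

\begin{lem}
\label{rank-one}
Let $w$ be good over $k$, let $\tau:=\tr\circ w\in k[\SL_2^d]$, and let $f\in k[\SL_2^d]$ be integral over $k[\tau]$. Then $f(h(\lambda\mu))=f(h(\mu))$ for all $\lambda\in K$ and $\mu\in(k^\times)^d$.
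\end{lem}

\begin{proof}
The $\lambda$ for which the identity holds for all $\mu$ form a closed subgroup of $(k^\times)^d$. It therefore suffices to treat $\lambda\in K$ satisfying (\ref{nonzero}).

By (C), $f$ is invariant under simultaneous conjugation. Consider
$$\bg:=\bigl(e_+(y)e_-(z)h(\mu_1),\,h(\mu_2),\ldots,h(\mu_d)\bigr).$$
Conjugation by $h(c)$ replaces $(y,z)$ by $(c^2y,c^{-2}z)$. Hence $\tau(\bg)$ and $f(\bg)$ lie in $k[\mu_1^{\pm1},\ldots,\mu_d^{\pm1},\epsilon]$, where $\epsilon:=yz$. The matrix $e_+(y)h(c)$ acts on the projective line by $\xi\mapsto c^2\xi+y$, so (\ref{affine}) and its lower triangular analogue give
$$w(\bg)=\begin{cases}
e_+\bigl(yD_w(\mu^2)\bigr)\,h(\mu^{\bar w})&\text{if }z=0,\\
e_-\bigl(zD_w(\mu^{-2})\bigr)\,h(\mu^{\bar w})&\text{if }y=0.
\end{cases}$$
Choose $\nu\in(k^\times)^d$ with $\nu^2=\lambda$, and let $\delta:=\nu^{\bar w}=\pm1$. At $\mu=\nu$ we obtain
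$$\delta w(\bg)-I\equiv\begin{pmatrix}0&yD_w(\lambda)\\zD_w(\lambda^{-1})&0\end{pmatrix}\pmod{yz},$$
and therefore
$$\delta\tau(\bg)-2=-\det(\delta w(\bg)-I)=D_w(\lambda)D_w(\lambda^{-1})\,\epsilon+O(\epsilon^2).$$
By (\ref{nonzero}), $t:=\tau(\bg)-2\delta$ and the $\mu_i-\nu_i$ are local coordinates at the point $(\mu,\epsilon)=(\nu,0)$. The completed local ring there is
$$k[[t,\mu_1-\nu_1,\ldots,\mu_d-\nu_d]].$$

Write $f(\bg)=f_0(t)+f_1$, where $f_0\in k[[t]]$ and $f_1$ lies in the ideal $J$ generated by the $\mu_i-\nu_i$. Then $f_1$ is integral over $k[[t]]$. If $f_1$ were non-zero, a monic equation for it of least degree would have a non-zero constant term lying in $J\cap k[[t]]=0$. So $f_1=0$. Setting $\epsilon=0$, we get
$$f(h(\mu))=f_0(\mu^{\bar w}+\mu^{-\bar w}-2\delta)$$
in the completed local ring of $(k^\times)^d$ at $\nu$. The involution $\mu\mapsto\lambda\mu^{-1}$ fixes $\nu$ and preserves the right-hand side, so it preserves the Laurent polynomial $f(h(\mu))$. Thus
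$$f(h(\lambda\mu))=f(h(\mu^{-1}))=f(h(\mu)),$$
the last equality because $h(\mu^{-1})$ is conjugate to $h(\mu)$.
\end{proof}

Now let $\uG$ be a simply connected semisimple group over $k$, with maximal torus $\uT$ and Weyl group $W$. Let $\chi\colon\uG\to\uY$ be the quotient by conjugation, so that $k[\uY]$ is the ring of regular class functions. Recall from \cite[\S\S2,~6]{Steinberg} that $\chi$ identifies $\uY$ with $\uT/W$. Moreover, for $s$ in a dense open subset of $\uT$, the centralizer of $s$ is $\uT$ and $\chi^{-1}(\chi(s))$ is the conjugacy class of $s$.

\begin{prop}
\label{key}
If $w$ is good over $k$, then $w\colon\uG^d\to\uG$ is dominant and has geometrically irreducible generic fiber.
\end{prop}

\begin{proof}
As $\bar w\ne0$, we have $w(\uT^d)=\uT$. So $w$ is dominant, and $\phi:=\chi\circ w$ maps $\uT^d$ onto $\uY$. We first verify the criterion in (A) for $\phi$. Let $f\in k(\uG^d)$ be algebraic over $k(\uY)$. Multiplying by a non-zero element of $k[\uY]$, we may assume that $f$ is integral over $k[\uY]$. Then $f$ is regular, since $\uG^d$ is normal, and it is invariant under conjugation by (C).

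Let $\alpha$ be a simple root, and let $\iota\colon\SL_2\to\uG$ be the associated homomorphism, so that $\iota\circ h=\alpha^\vee$. The image of $\iota$ commutes with $\ker\alpha\subset\uT$. For fixed $\bs\in(\ker\alpha)^d$ and all $\bg\in\SL_2^d$, we therefore have
$$\phi(\bs\,\iota(\bg))=\chi\bigl(w(\bs)\,\iota(w(\bg))\bigr).$$
The right-hand side depends only on the conjugacy class of $w(\bg)$, and regular class functions on $\SL_2$ are polynomials in the trace. Hence $\bg\mapsto f(\bs\,\iota(\bg))$ is integral over $k[\tau]$. Since $\uT=(\ker\alpha)\,\alpha^\vee(k^\times)$, Lemma~\ref{rank-one} shows that $f|_{\uT^d}$ is invariant under translation by $\alpha^\vee(K)$.

As $\uG$ is simply connected, the simple coroots identify $\uT$ with a product of copies of $k^\times$. The subgroups $\alpha^\vee(K)$ therefore generate the kernel of the homomorphism $w\colon\uT^d\to\uT$. Being also $W$-invariant, $f|_{\uT^d}$ is constant on the fibers of $\phi\colon\uT^d\to\uT/W$. By (B), it is purely inseparable over $k(\uY)$. But $f|_{\uT^d}$ is a root of the minimal polynomial of $f$ over $k(\uY)$, as one sees by clearing denominators and restricting. The two functions thus have the same minimal polynomial, and $f$ is purely inseparable as well.

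By (A), for $s$ in a dense open subset of $\uT$, the set $Z:=\phi^{-1}(\chi(s))$ is irreducible. We may assume that $Z$ is the preimage under $w$ of the conjugacy class of $s$, and that $s$ has centralizer $\uT$. The conjugation map
$$\uG\times w^{-1}(s)\to Z$$
is a base change of the flat orbit map from $\uG$ onto the class of $s$. So it is open and surjective, with irreducible fibers (cosets of $\uT$). Its source is therefore irreducible, and so is $w^{-1}(s)$. The conjugates of these $s$ are dense in $\uG$, and (A) finishes the proof.
\end{proof}

\section{Random walks}

From now on, a word of length $n$ is a string of $n$ letters, not necessarily reduced. Given words $w'$ and $w''$, consider the $2^L$ words
$$w=w'v_1\cdots v_Lw'',\qquad v_j\in\{x_1x_2,\,x_2x_1\}.$$
They all have the same $\bar w=(a_1,\ldots,a_d)$. We call this set an \emph{$L$-family} if $a_1\ne0$ and $a_1\ne a_2$.

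\begin{lem}
\label{switch}
For any algebraically closed field $k$, at most two members of an $L$-family fail to be good over $k$.
\end{lem}

\begin{proof}
Put $\eta_j=0$ if $v_j=x_1x_2$ and $\eta_j=1$ otherwise, and let $w_0$ be the member with all $\eta_j=0$. Since $D_{x_1x_2}=1$ and $D_{x_2x_1}=\lambda_2$,
\begin{equation}
\label{difference}
D_w=D_{w_0}+\lambda^{\bar{w'}}(\lambda_2-1)\sum_j\eta_j(\lambda_1\lambda_2)^{j-1}.
\end{equation}
A monomial $\lambda^b$ is constant on $C_\zeta$ only if $b$ is proportional to $\bar w$. The conditions on $a_1$ and $a_2$ thus make $\lambda_2$ and $\lambda_1\lambda_2$ non-constant, hence transcendental over $k$, on each $C_\zeta$. So the $2^L$ polynomials $D_w$ have distinct restrictions to $C_\zeta$, and at most one restriction is zero. Apply this to one generator $\zeta$ and to $\zeta^{-1}$.
\end{proof}

\begin{lem}
\label{walk}
Let $B$ be a set of words of length $n$ which contains at most a fraction $\theta$ of each $L$-family. Then
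$$\Pr[\sW_n\in B]\le\theta+(1-\beta^L)^{\lfloor n/2L\rfloor}+o(1),$$
where the term $o(1)$ tends to $0$ as $n\to\infty$, independently of $B$ and $L$.
\end{lem}

\begin{proof}
For the word $\sW_n$, each of $a_1$ and $a_1-a_2$ is a sum of $n$ bounded, non-constant i.i.d.\ variables. By the central limit theorem, each vanishes with probability $o(1)$.

Cut $\sW_n$ into $\lfloor n/2L\rfloor$ segments of length $2L$ and a remainder. Each segment independently has the form $v_1\cdots v_L$ with probability $\beta^L$, so the middle term is the probability that none does. If one does, condition on the position of the first such segment and on all letters outside it. This determines $a_1$ and $a_2$. Unless $a_1=0$ or $a_1=a_2$, it leaves $\sW_n$ uniformly distributed on an $L$-family.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
By Lemmas~\ref{switch} and~\ref{walk}, for each fixed $L$,
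$$\limsup_{n\to\infty}\Pr[\sW_n\text{ is not good over }\bar\F_p]\le2^{1-L}.$$
So $\sW_n$ is good over $\bar\F_p$ with probability tending to $1$.

Let $w$ be good over $\bar\F_p$, and let $\uG$ be a simply connected semisimple group of dimension $N$ over $\F_q$, where $q$ is a power of $p$. We conclude as in \cite[\S2]{LST}. By Proposition~\ref{key} and (A), the fibers of $w$ over a dense open subset of $\uG$ are geometrically irreducible of dimension $(d-1)N$. The Lang--Weil estimate \cite{LW} says that a geometrically irreducible algebraic set of dimension $e$ over $\F_Q$ has $(1+O(Q^{-1/2}))Q^e$ rational points, with a constant depending only on the number of variables and the number and degrees of the defining equations.

Let $Q=q^j\to\infty$ and $G=\uG(\F_Q)$. Then all but $o(|G|)$ elements of $G$ have $(1+o(1))|G|^{d-1}$ preimages in $G^d$, uniformly. As $w_*U_{G^d}$ and $U_G$ are probability measures, $\Vert w_*U_{G^d}-U_G\Vert\to0$. Pushing forward to $G/Z(G)$ does not increase this distance.
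\end{proof}

\section{Questions}

Larsen asks whether his theorem holds for all characteristics at once, and for all $\uG$ at once \cite[Questions~5.1 and~5.2]{La}. Both questions have an affirmative answer. Only Lemma~\ref{switch} needs to be improved.

\begin{lem}
\label{all-primes}
In a $2L$-family of words of length $n$, the fraction of members which fail to be good over some $\bar\F_p$ is at most $(1+6\log_2n)2^{-L}$.
\end{lem}

\begin{proof}
Write $\bar w=mu$ as before and $\Z^d=\Z u\oplus M$. Let $\omega:=e^{2\pi i/m}$. Substituting $\omega$ for $\lambda^u$ turns $D_w$ into
$$E_w=\sum_{b\in M}c_b\lambda^b,\qquad c_b\in\Z[\omega].$$
As $D_w$ is a sum of at most $n$ signed monomials, all conjugates of each $c_b$ have absolute value at most $n$.

Give $\lambda^b$ the degree $\pm(a_1b_2-a_2b_1)$, with the sign chosen so that $\lambda_1\lambda_2$ has positive degree. Then $\lambda^u$ has degree zero and $\lambda_2$ does not. In (\ref{difference}), $\eta_j$ multiplies a difference of two monomials of distinct degrees, and the smaller degree $r_j$ increases strictly with $j$. So the part of $E_w$ of degree at most $r_L$ depends only on $(\eta_1,\ldots,\eta_L)$, and it determines this tuple. It is therefore non-zero for all but at most one tuple. Fix a tuple for which it is non-zero, and let $c\ne0$ be one of its coefficients.

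Suppose that one of the $2^L$ words with this tuple is not good over $\bar\F_p$, where $p\nmid m$. Any homomorphism $\Z[\omega]\to\bar\F_p$ sends $\omega$ to a primitive $m$th root of unity $\zeta$, and $D_w$ vanishes on $C_\zeta$ or on $C_{\zeta^{-1}}$. The $\lambda^b$, $b\in M$, are linearly independent on both cosets, so the homomorphism kills $c$ or its complex conjugate $c^*$. As $p$ is unramified in $\Z[\omega]$, it follows that $p$ divides $cc^*$. Taking norms, we see that the product of all such primes is at most $n^2$.

Including the prime factors of $m\le n$, at most $3\log_2n$ primes can occur for our fixed tuple. By Lemma~\ref{switch}, each accounts for at most two of the $2^L$ words. The possible exceptional tuple contributes a further fraction $2^{-L}$.
\end{proof}

\begin{thm}
With probability tending to $1$, the word $\sW_n$ is geometrically almost uniform for all simple, simply connected groups over finite fields and, for every $r$, almost uniform for the finite simple groups of Lie type of rank at most $r$.
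\end{thm}

\begin{proof}
Apply Lemma~\ref{walk} to $2L$-families with $L=\lceil2\log_2\log_2n\rceil$. The bound in Lemma~\ref{all-primes} tends to $0$, and so does $(1-\beta^{2L})^{\lfloor n/4L\rfloor}$. Hence, with probability tending to $1$, $\sW_n$ is good over every $\bar\F_p$, and the argument of \S4 gives the first assertion.

By \cite[Theorem~2]{LST}, a word $w$ is almost uniform in rank at most $r$ provided that, for every $p$ and every split simply connected semisimple $\uG/\F_p$ of rank at most $r$, the proportion of $\uG(\F_{p^j})$ in the image of $w$ tends to $1$. This too was shown in \S4.
\end{proof}

Our criterion is only sufficient, and it says nothing when $\bar w=0$. In particular, we do not settle the following problem (compare \cite[Question~4.1]{BK}).

\begin{question}
Is every non-trivial word which is not a proper power geometrically almost uniform for every $\uG$?
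\end{question}

\end{document}
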